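\documentclass[aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\bk}{\boldsymbol{\kappa}}

\begin{document}

\title{Chaotic Scattering on Quantum Graphs of Finite Thouless Conductance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all correlation functions of the scattering matrix of an
individual time-reversal invariant quantum graph in a regime where the
massive modes cannot be neglected. The graph has small vertex amplitudes
and consists of finitely many mixing cells. Classical relaxation between
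the cells may be as slow as the Heisenberg time. We prove that the
scattering matrix, as a function of wave number, has a limiting
distribution in which the interior of the graph enters only through the
lengths of the cells and the classical conductances between them. We give
that distribution by a recursion of Poisson kernels. It coincides with
the prediction of the Gaussian orthogonal ensemble if and only if the
Thouless conductance diverges, however slowly. The proof uses neither
supersymmetry nor a saddle-point approximation.
\end{abstract}

\maketitle

\section{Introduction}

We calculate the distribution of the scattering matrix ($S$ matrix) of an
individual quantum graph, jointly at any number of wave numbers, for
graphs with slow classical relaxation. The problem has the following
background.

For chaotic scattering on graphs~\cite{KS}, Pluha\v r and
Weidenm\"uller~\cite{PW13} obtained the two-point function of the
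Gaussian orthogonal ensemble (GOE)~\cite{VWZ} by keeping only the zero
mode of a supersymmetric integral. They conjectured that the other
(``massive'') modes are negligible if the classical Perron--Frobenius
operator has a gap, and they later extended the argument to all
correlation functions~\cite{PW14}. The approach goes back to Gnutzmann
and Altland~\cite{GA}, who treated closed graphs with $B$ bonds and gaps
much larger than $B^{-1/2}$. In these papers and in Ref.~\cite{W18} the
massive modes are dropped or estimated perturbatively. The rigorous
results of Ref.~\cite{MO} concern ensembles of graphs and scales much
larger than the level spacing.

Tanner~\cite{Tan} proposed that the true threshold is a gap of order
$1/B$. There the Thouless conductance is finite, and some massive modes
matter as much as the zero mode. That regime has been studied in models
built from random matrices, both in physics~\cite{HRW,IWZ} and in
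mathematics~\cite{SS,GR}. The closest rigorous work is that of Ghosal and
Remy~\cite{GR} on the critical crossover of complex Gaussian band
matrices, which uses the exact unitary invariance of the blocks. An
individual graph has no such invariance. Its only random variables are
the $B$ phases generated by the wave number.

We solve the problem for graphs with small vertex amplitudes that consist
of finitely many mixing cells. A single cell is the setting of the
conjecture in Ref.~\cite{PW13} and is the starting point of our
induction. For several cells we obtain a family of universal
distributions labeled by the classical conductances. The GOE is the
member with infinite conductance. Within our class of graphs, Tanner's
criterion is therefore necessary and sufficient, with no power or
logarithm of $B$ to spare.

Our method is to cut all bonds and to close them again one at a time.
Each step is a Schur complement of the kind used by Neretin for the
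circular ensembles~\cite{Ner}. The resulting process is a relative of the
stochastic flows for resolvents in Refs.~\cite{vSW,YY}. We use it to show
that wave amplitudes are Gaussian within each cell, in the spirit of the
theorems on random projections in Ref.~\cite{DF}. The invariance that the
graph lacks then emerges in the limit.

\section{Graphs with Bottlenecks}
\label{graphs}

We consider graphs without loops or multiple bonds, with $B$ bonds of
lengths $L_b$ and a fixed number $\Lambda$ of leads, at most one per
vertex. The direct sum $\Gamma$ of the vertex scattering matrices is
symmetric, unitary, and independent of the wave number $k$. Its indices
$h$ run over the leads (block 0) and the $2B$ bond ends (block 1). Let
$\sigma$ interchange the two ends of every bond. Then~\cite{KS,PW13}
\be
S(k)=\Gamma_{00}+\Gamma_{01}\,(e^{-ikL}\sigma-\Gamma_{11})^{-1}\Gamma_{10}\ .
\label{Sk}
\ee
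The Perron--Frobenius operator is $F_{hh'}=|(\Gamma_{11}\sigma)_{hh'}|^2$.
We write $\|\cdot\|$, $\|\cdot\|_2$, $\|\cdot\|_1$ for the operator,
Hilbert--Schmidt and trace norms, and a bar for complex conjugation.

Bonds and leads are divided into a fixed number $m$ of cells. Let
$\Gamma^{ij}$ be the block of $\Gamma$ that connects cells $i$ and $j$.
For $B\to\infty$ and some $0<c<1$ we assume the following.
\begin{enumerate}
\item[(i)] The $L_b$ are linearly independent over the rationals, and
$\max L_b/L_{\rm tot}\to0$, where $L_{\rm tot}=\sum L_b$.
\item[(ii)] The diagonal matrix $\rho=\Gamma_{00}$, made real by a choice
of phases, has a limit of norm less than one. All other elements obey
$|\Gamma_{hh'}|^2\le B^{-c}$.
\item[(iii)] Every cell has at least $cB$ bonds. For every $h$, the sum
of $|\Gamma_{hh'}|^2$ over $h'$ outside the cell of $h$ is at most
$B^{-c}$.
\item[(iv)] The cells are mixing: $v^T(1-F)v\ge B^{-o(1)}v^Tv$ for all
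real $v$ that sum to zero over each cell.
\item[(v)] For $i\ne j$ the classical conductance
$g_{ij}=\|\Gamma^{ij}\|_2^2$ has a limit in $[0,\infty]$. If that limit
is finite, $\|\Gamma^{ij}\|\to0$.
\end{enumerate}
Since $\|v-Fv\|^2\le2v^T(1-F)v$, condition (iv) holds if a fixed power of
$F$ halves the norm of every such $v$. The last part of (v) holds if the
contribution of each single vertex to $g_{ij}$ tends to zero uniformly.

As an example, take the completely connected graph on a prime number
$V\equiv1$ (mod 4) of vertices. Let the two cells be the Paley graph and
its complement, and obtain the leads by cutting a few bonds. At each
vertex use $e^{i\vartheta\sigma_1}\otimes{\cal F}$, where the Pauli
matrix $\sigma_1$ acts on the cell index and ${\cal F}$ is the Fourier
matrix of dimension $(V-1)/2$. For $\vartheta\le B^{-c}$ all conditions
hold, because the random walk on a Paley graph has nontrivial eigenvalues
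$O(V^{-1/2})$. The conductance is $g_{12}\simeq B\vartheta^2$.

We merge cells that are linked by a chain of infinite conductances into
\emph{domains} $I=1,\dots,m_*$. The conductances $g_{IJ}$ between domains
are finite. We assume that the fraction of $L_{\rm tot}$ in domain $I$
tends to $\ell_I>0$.

For a symmetric contraction $X$, the Poisson kernel $P_X$ is the
distribution of
\be
{\rm M}_X(U)=X+(1-XX^\dagger)^{1/2}\,U(1+X^\dagger U)^{-1}(1-X^\dagger X)^{1/2}
\label{Moeb}
\ee
with $U$ drawn from the circular orthogonal ensemble (COE). We use two
known facts~\cite{MPS,Bro}. Bounded holomorphic functions average to
their value at $X$. And if a fixed symmetric unitary matrix has the
$\Lambda\times\Lambda$ block $X$, and its other channels (at least
$\Lambda$ in number) are terminated by a COE matrix, the result has the
distribution $P_X$.

We prove the following three statements. In all of them $k$ is uniformly
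distributed over an interval whose length tends to infinity before $B$
does.

\medskip
\noindent{\bf (A)} \emph{The joint distribution of the matrices
$S(k+\pi\kappa/L_{\rm tot})$ at finitely many real $\kappa$ converges to
that of ${\rm M}_\rho(\cS(\ell_1\kappa,\dots,\ell_{m_*}\kappa))$. Here
$\cS(\bk)$ is a random function of $m_*$ variables with
${\rm Im}\,\kappa_I\ge0$. Its distribution depends only on the $g_{IJ}$
and on the assignment of leads to domains. In particular, all $(P,Q)$
correlation functions converge.}

\medskip
\noindent{\bf (B)} \emph{Two rules determine $\cS$ recursively. First,
let $\cS'$ belong to the network with domain 1 and its leads removed.
Then $\cS(0)$ has the distribution $\E P_X$ with}
\be
X=0\oplus\cS'\Big(\frac{ig_{12}}{4\pi},\dots,\frac{ig_{1m_*}}{4\pi}\Big)\ ,
\label{rule}
\ee
\emph{where the zero block belongs to the leads of domain 1. Second, add
$2n$ leads to each domain $I$, take the matrix $\cS(\bk')$ of the
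enlarged system, and join the added leads in pairs by bonds with
amplitudes $z\,e^{i\pi\kappa_I/n}$, with independent uniform phases $z$.
For $n\to\infty$ the result tends to $\cS(\bk'+\bk)$, jointly in $\bk$.}

\medskip
\noindent{\bf (C)} \emph{The limit in (A) is that of the GOE if and only
if $m_*=1$. For $m_*>1$ and $\rho=0$, the two-point function of every
diagonal element already differs from that of Ref.~\cite{VWZ}.}

\section{Phase Averages}
\label{phase}

By Weyl's theorem, the average over $k$ equals the average over
independent uniform phases $z_b=e^{ikL_b}$. We write $\sS[\Gamma]$ for
the random matrix~(\ref{Sk}). More generally, let $\omega_b$ be a
probability vector on the bonds of each domain, with $\max\omega_b\to0$.
We define $S(\bk)$ by the replacement
$z_b\to z_b\exp(i\pi\kappa_I\omega_b)$ for $b\in I$. Statement (A)
concerns $\omega_b\propto L_b$.

We may take $\rho=0$. Indeed, replace $\Gamma_{00}$ by $0$, $\Gamma_{01}$
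by $(1-\rho^2)^{-1/2}\Gamma_{01}$, and $\Gamma_{11}$ by
$\Gamma_{11}+\Gamma_{10}\rho(1-\rho^2)^{-1}\Gamma_{01}$. The new matrix
$\Gamma^\circ$ is symmetric and unitary, and
$\sS[\Gamma]={\rm M}_\rho(\sS[\Gamma^\circ])$. The matrices $F$ and
$\Gamma^{ij}$ with $i\ne j$ change by $O(B^{-c/2})$ in Hilbert--Schmidt
norm. Our assumptions thus persist with a smaller $c$.

The induction needs a wider class of symmetric unitary matrices $S$. We
call bonds and leads \emph{sites} $x$, with projectors $E_x$ of rank two
and one, and put
\be
M_{xy}=\|S_{xy}\|_2^2\ ,\qquad \mu=\max M_{xy}\ .
\ee
The row sums of $M$ are at most 2. On families $v=(v_x)$ of $2\times2$
matrices, one per bond, we define the contraction
\be
(\cM v)_x=\sum_yS_{xy}\,\sigma v_y\sigma\,S_{xy}^\dagger\ .
\ee
Let $\Pi$ project orthogonally onto the families that are a constant
multiple of the unit matrix on each cell. Let $\Pi^\perp=1-\Pi$ and
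$\cR=\cM-\Pi\cM\Pi$.

A \emph{cut} is a union of cells, with projector $f$. The projector of
cell $j$ is $f_j$. For each cut we define
\be
K=fS-Sf\ ,\quad p_x=\|KE_x\|_2^2\ ,\quad g=\tfrac12\sum_xp_x\ ,\quad
g^{(2)}=\tr(KK^\dagger)^2\ ,\quad w=\sum_{\rm bonds}p_b^2\ .
\ee
A sequence of matrices is \emph{admissible} if, for some $c>0$,
\begin{enumerate}
\item[(a)] $\mu\le B^{-c}$, and every cell has at least $cB$ bonds;
\item[(b)] ${\rm Re}\,(v,(1-\cM)v)\ge B^{-o(1)}\|v\|^2$ whenever $\Pi v=0$;
\item[(c)] $w\le B^{-c}(1+g)$ for every cut;
\item[(d)] for every cut, $g$ has a limit in $[0,\infty]$, and if it is
finite, then $\|K\|\to0$ and $p_a\le B^{-c}$ for all leads $a$.
\end{enumerate}
The cuts with finite $g$ determine the domains and the $g_{IJ}$. Our
graphs are admissible. For (b), note that two bonds share at most one
vertex, so that $\cM=F\oplus0+O(\mu)$. Turning finitely many bonds into
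pairs of leads preserves admissibility. We prove (A) and (B) for all
admissible sequences.

Constants $C$ do not depend on $B$, and $O_P$ denotes a bound in
probability. We shall meet random matrices that are admissible only in
probability. We then pass to subsequences on which the conditions hold
almost surely, and condition on the matrices.

\section{Closing of Bonds}
\label{closing}

Let $S$ be a symmetric contraction and $Z$ a set of bonds. Put
$\xi=(z^{-1}\sigma-S_{ZZ})^{-1}$, extended by zero to the other sites,
and let $E'$ be the restriction to those sites. Closing $Z$ gives
\be
S'=ASE'^\dagger\ ,\qquad A=E'(1+S\xi)\ .
\ee
Bonds may be closed in any order, and the matrices $A$ multiply. For two
matrices closed with the same phases, the resolvent identity gives
\be
S'-\tilde S'=A(S-\tilde S)\tilde A^T\ .
\label{diff}
\ee
On $Z$, the vector $(1+S\xi)\psi$ equals $z^{-1}\sigma\xi\psi$. Hence
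$\|A\psi\|^2=\|\psi+S\xi\psi\|^2-\|\xi\psi\|^2$, and
\be
A^\dagger A\le1+\Omega\ ,\qquad \Omega=S\xi+\xi^\dagger S^\dagger\ ,
\label{AA}
\ee
with equality for unitary $S$. For $\|S\|<1$, $\xi$ is a power series in
$z$ without constant term, so $\E A^\dagger A\le1$. Fatou's lemma extends
this to $\|S\|\le1$. The singular-value decomposition of a matrix $Y$ and
the Cauchy--Schwarz inequality then yield
\be
\E\|AY\tilde A^T\|_1\le\|Y\|_1\ ,\qquad \E\|AYA^\dagger\|_1\le\|Y\|_1\ ,
\qquad \E\|S'-\tilde S'\|_1\le\|S-\tilde S\|_1\ .
\label{stab}
\ee

Now let $S$ be unitary. Multiplying out and using $S\bar S=1$, we find
\be
S'\bar A=AS\ ,\qquad ASE_Z=AE_Z\,z^{-1}\sigma\ .
\label{real}
\ee
Closing commutes with $S\to e^{i\vartheta f}Se^{-i\vartheta f}$, and to
first order Eq.~(\ref{diff}) holds for nonsymmetric variations too.
Therefore
\be
K'=AKA^T\ .
\label{Kp}
\ee
For a single bond $b$, on which $f$ has the value $f(b)\in\{0,1\}$, we
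have $(f-f(b))SE_b=KE_b$. That gives
\be
A^\dagger fA-f=f(b)\,\Omega+K\xi+\xi^\dagger K^\dagger
+\xi^\dagger S^\dagger K\xi\ .
\label{AfA}
\ee
Up to a sign, the block $(S^\dagger K)_{bb}$ is positive with trace
$p_b$. If $\mu\le1/4$, the power series for a single bond shows that
\be
\|\xi\|\le2\ ,\quad \E\xi=0\ ,\quad \E\,\xi\otimes\xi=0\ ,\quad
\E\,\xi\otimes\bar\xi=\sigma\otimes\sigma+O(\mu)\ .
\label{xi}
\ee

We start from $S_0=\Gamma$ and close every bond at an independent
exponential time of mean one. This defines a Markov process $S_t$ with
accumulated matrix $A_t$. On average $r_t=Be^{-t}$ bonds are still open,
and $S_\infty=\sS[\Gamma]$. The generator $\cG$ is the sum, over open
bonds $b$, of the mean change caused by closing $b$.

We use the matrix Freedman inequality~\cite{Tro}, which carries over to
these jump processes by discretization of time. If an $n\times n$
martingale has jumps of norm at most $a$, and both of its predictable
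quadratic variations have norm at most $v$, then it ever moves by $u$ or
more with probability at most $2n\exp\{-u^2/(2v+2au/3)\}$.

\section{Classical Approximation}
\label{classical}

While many bonds are open, the elements of $S_t$ stay small and the cells
stay mixing. Precisely, fix $0<\epsilon\le c/4$ and $\alpha>0$, and let
$\eta>0$ be sufficiently small. With probability at least
$1-Cr_T^{-\alpha}$, for all $t\le T$ the number of open bonds in each
cell is within a factor two of its mean, and
\begin{align}
\mu_t&\le B^\epsilon\mu_0+r_t^{\epsilon-1}\ ,\label{mu}\\
\|\cR_t\|&\le Cr_t^{-\eta/2}\qquad{\rm for}\ t\ge\eta\ln B\ .\label{R}
\end{align}
If $\|\cR_0\|\le B^{-c}$, the bound~(\ref{R}) holds from $t=0$.

We may assume that $r_T$ exceeds a large constant. The numbers of open
bonds are controlled by Chernoff's bound. We stop the process when one of
the assertions first fails, and show that each is unlikely to be the one
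that fails.

We begin with Eq.~(\ref{R}). Divide time into stages, in each of which
$r_t$ falls from some $r$ to $r^{1-\eta}$. Within a stage we count time
from its beginning, and $\Pi$ is the projector at the beginning. We have
$\mu\le\bar\mu=2r^{-c/2}$. Before the closed bond $b$ is deleted, the
jump of $\cM_{xy}$ is
\be
(S_{xb}\xi S_{by}\sigma)\otimes\overline{S_{xy}\sigma}
+S_{xy}\sigma\otimes\overline{S_{xb}\xi S_{by}\sigma}
+\cM_{xb}\,(\sigma\xi\otimes\overline{\sigma\xi})\,\cM_{by}\ .
\ee
Each of the first two terms is a contraction multiplied on both sides by
block-diagonal matrices, with blocks built from $S_{xb}\xi$ and
$S_{by}\sigma$. The block rows and columns of $\cM$ have squared norm at
most $2\mu$. By unitarity, the jumps and the rates of both quadratic
variations are therefore $O(\mu)$. By Eq.~(\ref{xi}) the drift is
$\cM^2+O(\mu)$. Let $\chi_t$ project onto the open bonds. Outside an
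event whose probability is smaller than any power of $1/r$, Freedman's
inequality gives
\be
\cM_t=\chi_t\Big(\cM_0+\int_0^t\cM_s^2\,ds\Big)\chi_t+O(\varepsilon)\ ,
\qquad \varepsilon=r^{C\eta}\bar\mu^{1/2}\ .
\label{Mint}
\ee
Let $G,G'$ be any of $\cM_0$, $\cM_0^\dagger$, $\Pi^\perp\cM_0$,
$\Pi^\perp\cM_0^\dagger$. Since $e^t\chi_t$ is a martingale, the same
inequality gives
\be
G^\dagger\chi_tG'=e^{-t}G^\dagger G'+O(\varepsilon)\ .
\label{chi}
\ee
The classical propagator $\cN_t=\cM_0[1-(1-e^{-t})\cM_0]^{-1}$ obeys
$\dot\cN=e^{-t}\cN^2$ and $\|\cN\|\le e^t\le r^\eta$. By Eq.~(\ref{chi}),
$\cN\chi_t\cN=e^{-t}\cN^2+O(\varepsilon)$, with a larger $C$ in
$\varepsilon$. Gronwall's lemma applied to Eq.~(\ref{Mint}) thus yields
$\cM_t=\chi_t\cN_t\chi_t+O(\varepsilon)$.

Let $\delta$ be the larger of $\|\Pi^\perp\cM_0\Pi\|$ and
$\|\Pi\cM_0\Pi^\perp\|$, let $\delta'=\|\Pi^\perp\cM_0\Pi^\perp\|$, and
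let $\Delta\le1$ be a lower bound for the gap in (b). The identity
$\cN=\cM_0+(1-e^{-t})\cM_0\cN$ and its mirror image imply
\be
\|\Pi^\perp\cN\Pi\|,\ \|\Pi\cN\Pi^\perp\|\le2\delta e^t/\Delta\ ,\qquad
\|\Pi^\perp\cN\Pi^\perp\|\le(\delta'+2\delta^2e^t/\Delta)/\Delta\ .
\ee
By Eq.~(\ref{chi}), a factor $\chi_t$ next to one $\Pi^\perp$ reduces
these norms by $e^{-t/2}$, up to $O(\varepsilon^{1/2})$. Moreover
$\|\chi_t\Pi\|\le2e^{-t/2}$, and $\chi_t\Pi\cN\Pi\chi_t$ does not
contribute to $\cR_t$. For small $\eta$ we obtain
\be
\|\cR_t\|\le C\Delta^{-2}\big(\delta+\delta'e^{-t/2}+\delta^2e^{t/2}\big)
+r^{-\eta}\ .
\label{Rrec}
\ee
In the first stage, $\|(\cM_0-1)f_j\|^2\le C(w+1)$, and likewise for
$\cM_0^\dagger$. So $\delta\le CB^{-c/2}$ by (c), and the stage ends with
$\|\cR\|\le B^{o(1)-\eta/2}\le(B^{1-\eta})^{-\eta/2}$. A stage that
begins with $\|\cR\|\le r^{-\eta/2}$ has $\Delta\ge1/2$. Then
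Eq.~(\ref{Rrec}) gives $\|\cR_t\|\le Cr^{-\eta/2}\le(r^{1-\eta})^{-\eta/2}$
throughout. This proves Eq.~(\ref{R}).

For bonds, $M_{xy}=(E_x,\cM E_y)$. The rows of $M$ that belong to leads
have norm $O(\mu^{1/2})$. Hence
\be
M=M^0+M^1\ ,\qquad |M^0_{xy}|\le C/r_t\ ,\qquad
\|M^1\|\le C(\|\cR\|+\mu^{1/2})\ .
\label{Msplit}
\ee

We turn to Eq.~(\ref{mu}) and put $\Sigma=\sum_{xy}M_{xy}^q$ with a large
integer $q$. The jump of $S_{xy}$ has mean zero and squared norm at most
$4M_{xb}M_{by}$. Taylor's formula gives
\be
\cG\Sigma\le C_q\sum_{xy}M_{xy}^{q-1}(M^2)_{xy}+C_q\mu^{q-1}\Sigma\ .
\ee
In the first stage this is at most $C_q\Sigma$, which costs a factor
$B^{C_q\eta}\le B$. Afterwards we use Eq.~(\ref{Msplit}). The absolute
row and column sums of $M^1$ are bounded, so by interpolation its norm on
$\ell^q$ is at most $C\|M^1\|^{2/q}$, which is small. The inequalities of
H\"older and Young give $\cG\Sigma\le\Sigma+Cr_t^{2-q}$. Since
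$\Sigma_0\le CB^2\mu_0^q$, the stopped process obeys
\be
\E\Sigma_t\le C(B^4\mu_0^q+r_t^{2-q})\ .
\ee
By Markov's inequality, Eq.~(\ref{mu}) fails first in $[t-1,t]$ with
probability at most $Cr_t^{4-\epsilon q}$. We choose
$q\ge(4+\alpha)/\epsilon$, then $\eta$, and sum over unit intervals. That
completes the proof.

\section{Conductances}
\label{conduct}

The process conserves the conductance of a cut until the number of open
bonds becomes comparable with it. Put $\hat g=1+g_0$, assume
$r_T/\hat g\to\infty$, and let
$\beta=\hat g\,(B^{-c/3}+r_T^{\epsilon-1}+\hat g/r_T)$. We show that
\be
w_T=O_P(\beta)\ ,\qquad g_T-g_0\ ,\ \ g^{(2)}_T-g^{(2)}_0
=O_P(\beta+\beta^{1/2})\ .
\label{cons}
\ee
For bounded $g_0$ we also show that $p_a=O_P(\beta)$ at time $T$ for all
leads.

By Eqs.~(\ref{AA}) and (\ref{Kp}), closing $b$ turns $\tr(KK^\dagger)^j$
into $\tr[(1+\Omega)K(1+\bar\Omega)K^\dagger]^j$. Write
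$\Omega=V\Xi V^\dagger$ with $V=(E_b,SE_b)$ and $\|\Xi\|\le2$. We have
$\|K^\dagger V\|_2^2=\|K\bar V\|_2^2=2p_b$. We also have
$\|V^\dagger K\bar V\|\le2p_b$, because $K_{bb}=0$ and
$S^\dagger KS^\dagger=K^\dagger$. A term with $l$ factors $\Omega$ or
$\bar\Omega$ is therefore $O(p_b^l)$, and it has mean zero for $l=1$.
Thus $g$ and $g^{(2)}$ have drift and quadratic variation $O(w)$ per unit
time.

We apply Eq.~(\ref{AfA}) to the columns $SE_x$, $x\ne b$. The term with
$\Omega$ drops out, and up to a sign the jump of $p_x$ is
$2\,{\rm Re}\tr[(S^\dagger K)_{xb}\,\xi S_{bx}]+O(p_bM_{bx})$. Since
$\|S^\dagger K\|_2^2=2g$, this gives
\be
\cG p_a\le C\mu g\ ,\qquad
\cG w\le-w+C\sum_{x,b\ {\rm bonds}}p_xM_{xb}p_b+C\mu g\ .
\ee
The term $-w$ comes from the deletion of $b$. We stop the process also
when $g>2\hat g$. In the first stage $\cG w\le Cw+C\mu\hat g$, so
$\E w\le\hat gB^{-c/2}$ for small $\eta$. Later, Eq.~(\ref{Msplit}) gives
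$\cG w\le-w/2+C\hat g^2/r_t+C\mu\hat g$. Up to the stopping time, $w_T$
and $\int_0^Tw\,dt$ thus have mean $O(\beta)$. Because
$\beta+\beta^{1/2}=o(\hat g)$, Doob's inequality shows that the process
is stopped with probability $o(1)$. Our claims follow.

We draw two conclusions. First, \emph{an infinite conductance allows us to
reduce the number of cells.} Let $g_*\to\infty$ be the largest $g_{ij}$.
Condition (c) and the Cauchy--Schwarz inequality give $g_*\le CB^{1-c}$.
Along a subsequence all ratios $\ln(1+g_{ij})/\ln g_*$ converge. We merge
cells $i$ and $j$ when the limit is one, and run the process to
$r_T=g_*\ln g_*$. By Eq.~(\ref{cons}), infinite cuts remain infinite, and
finite cuts keep their conductance and property (d). Property (a) holds
for $S_T$ by Eq.~(\ref{mu}). The cuts of the new partition have
$g\le r_T^{1-c'}$ for some $c'>0$, so Eq.~(\ref{cons}) gives (c). Every
division of a new cell into two groups of old cells has conductance
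$r_T^{1-o(1)}$. If $\Pi v$ takes the values $v_i$ on the old cells, then
\be
{\rm Re}\,(v,(1-\cM)v)\ge\sum_{i<j}(g_{ij}-\Lambda)|v_i-v_j|^2
+\|\Pi^\perp v\|^2-\|\cR\|\,\|v\|^2\ .
\ee
That gives (b) for the new partition. Hence $S_T$ is admissible, with
fewer cells and with the same domains and $g_{IJ}$, and
$\sS[S_T]=\sS[\Gamma]$.

Second, let all conductances be finite, and let $r_T\to\infty$
sufficiently slowly. Then Eqs.~(\ref{mu}), (\ref{R}) and (\ref{cons})
show that $S_T$ is \emph{regular}. By that we mean admissible with finite
conductances and, in terms of its own number $B$ of bonds,
\be
\mu,\ w,\ p_a\le B^{-1+o(1)}\ ,\qquad \|\cR\|,\ g^{(2)}\le B^{-c}\ .
\label{reg}
\ee

\section{Massive Modes}
\label{massive}

We now prove the estimate that disposes of the massive modes within the
cells. It says that a small tensor stays small under the process if its
diagonal parts and its traces over the cells are small.

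The vectors with $S\bar\psi=\psi$ form a real Euclidean space $\cH$. By
Eq.~(\ref{real}), $A$ maps $\cH$ into the corresponding space for $S'$. A
tensor $Y\in\cH^{\otimes q}$ evolves as $Y_t=A_t^{\otimes q}Y$. We regard
$\psi_b$ as an element of $\mathbb{R}^4$. Fix $0<\delta<1$, put
$\theta=B^{\delta/12}$ and $\lambda=r_t^{2/3}$, and define two real
bilinear maps,
\be
\sD(\psi,\varphi)=\lambda^{1/2}(\psi_b\otimes\varphi_b)_{b\ {\rm open}}\ ,
\qquad
\sT(\psi,\varphi)=\theta^{-1}(\psi^\dagger f_j\varphi)_{j=1,\dots,m}\ .
\ee
Up to normalization, $\psi_b\otimes\varphi_b$ is the same as the pair of
matrices $\psi_b\varphi_b^\dagger$, $\psi_b\varphi_b^T$. A \emph{pattern}
$\pi$ is a set of disjoint pairs of tensor indices, each marked $\sD$ or
$\sT$. Let $Y_\pi$ be the result of applying these maps to the pairs, and
put
\be
\Phi(Y)=\sum_\pi\|Y_\pi\|^2\ ,
\ee
with Euclidean norms and with the empty pattern included.

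\emph{For a regular sequence there is a stopping time $\tau$, which with
probability at least $1-1/B$ is the time when $r_t=B^\delta$, such that}
\be
\E\|Y_\tau\|^2\le2\,\Phi(Y_0)
\label{tensor}
\ee
\emph{for all $Y_0\in\cH^{\otimes q}$ and all large $B$.}

We stop when $r_t=B^\delta$, when an assertion of
Section~\ref{classical} fails, or when some cut has $g>\theta$. For
$\alpha>1/\delta$ the second event has probability $o(1/B)$. So does the
third. Indeed, $g=\tr f-\|fSf\|_2^2$ on either side $f$ of the cut.
Choosing the side that does not contain $b$, we see from Jensen's
inequality that $g$ is a supermartingale. Its jumps are bounded and its
quadratic variation has rate $O(w)=O(g)$, so Freedman's inequality
applies. For small $\epsilon$ we have, before $\tau$,
\be
\mu\le\theta/r\ ,\qquad \theta\le r^{1/12}\ ,\qquad
\lambda\mu\le\theta^{-2}\ ,
\ee
where $r=r_t$. We call a quantity small if it is $O(B^{-c'})$ for some
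$c'>0$. The weight $\lambda$ decreases with time, and the total time is
below $\ln B$. It therefore suffices to show that $\cG\Phi$ is at most a
small multiple of $\Phi$.

Close a bond $b$. Deleting the component $b$ of $\sD$ can only lower
$\Phi$, so we retain it. By $\psi'_x=\psi_x+S_{xb}\xi\psi_b$ and
Eq.~(\ref{AfA}), the increments of $\sD$ and $\sT$ are sums of a few
terms. Each term restricts one index to the bond $b$ and then applies a
map $a_b$. There are three kinds.
\begin{enumerate}
\item The terms from $\sD$ have $\|a_b\|^2\le C\lambda\mu$.
\item The terms from $\sT$ due to $K\xi$ and its adjoint have
$\|a_b\|^2\le Cp_b/\theta^2$.
\item The other terms from $\sT$ have $\|a_b\|^2\le C/\theta^2$ and
restrict both indices to $b$.
\end{enumerate}
Let $Z_b$ be the change of $Y_\pi$ due to these increments. It is a sum
of products, each with at least one such term. Since
$\sum_b\|\psi_b\|^2\le\|\psi\|^2$, we have
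$\sum_b\E\|Z_b\|^2\le C\Phi/\theta^2$. On the unpaired indices let
$1+\hat\Omega$ be the tensor power of $1+\Omega$. Then
\be
\|Y'_\pi\|^2-\|Y_\pi\|^2\le(Y_\pi,\hat\Omega Y_\pi)
+2(\hat\Omega Y_\pi,Z_b)+C\|Z_b\|^2+2(Y_\pi,Z_b)\ .
\label{four}
\ee
On $\cH$ we have
$(\psi,\Omega\varphi)=2\,{\rm Re}\,\psi_b^T\xi\varphi_b$. Hence
$\sum_b\E\|\hat\Omega Y_\pi\|^2\le C\Phi$, and the second and third terms
contribute at most $C\Phi/\theta$ to $\cG\Phi$. In the first term a
single $\Omega$ has mean zero. Two or more restrict two unpaired indices
to $b$. The sum over $b$ is then bounded by a pattern with one more $\sD$
pair, and contributes $C\Phi/\lambda$.

For the last term we show that $\|\sum_b\E Z_b\|^2/\Phi$ is small. We
start with products containing a single increment. For $\sT$, only the
last term of Eq.~(\ref{AfA}) has nonzero mean, and it contributes
$Cw/\lambda$. For $\sD$, Eq.~(\ref{xi}) shows that the matrices
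$\psi_x\varphi_x^T$ have no drift, while the drift of the family
$(\psi_x\varphi_x^\dagger)$ is obtained by applying
$\Pi\cM\Pi+\cR+O(\mu)$ to it. The last two parts are small. The first
depends only on the traces over the bonds of each cell. These equal the
components of $\theta\sT$, up to conjugation and to bounded terms from
the leads. It contributes $C\lambda\theta^2/r\le Cr^{-1/6}$.

A product of two or more increments restricts two indices from different
pairs to $b$. We regard these as a new $\sD$ pair and apply the
Cauchy--Schwarz inequality to the sum over $b$. The contribution is at
most $C\lambda^{-1}\sum_b\prod\|a_b\|^2$. If a factor of the first kind
is present, that is at most $Cr\mu/\theta^2\le C/\theta$. If a factor of
the second kind is present, it is at most $Cg/\lambda$. Otherwise two
factors are of the third kind. These supply two $\sD$ pairs, and the
bound becomes $Cr/\lambda^2=Cr^{-1/3}$. All contributions are small,
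which proves Eq.~(\ref{tensor}).

\section{Poisson Kernel}
\label{poisson}

Let $\Gamma$ be admissible with finite conductances. We write
$z_b^{-1}\sigma=u_bu_b^T$, where $u_b=e^{i\alpha_b}u_0$ with a fixed
unitary $u_0$ and independent uniform angles $\alpha_b$. Let $Z$ consist
of $n\ge2$ bonds drawn at random from cell 1, and let
$u=\bigoplus_{b\in Z}u_b$. Closing all other bonds gives a matrix
$\tilde S$, and we define
\be
\hat S=(1\oplus u^\dagger)\,\tilde S\,(1\oplus\bar u)
=\begin{pmatrix}X&y\\ y^T&d\end{pmatrix}\ .
\ee
We show that \emph{every limiting distribution of $\hat S$ is invariant
under $\hat S\to(1\oplus W)\hat S(1\oplus W)^T$ for all $W\in U(2n)$.}

For a bond closed before time $t$, Eq.~(\ref{real}) shows that the two
columns of $\Psi_b=A_tE_bu_b$ lie in $\cH$. To estimate them for a few
given bonds, we treat these bonds as leads during the process and close
them last. If $\tilde S_t$ is the matrix before that last step, and
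$\tilde\xi$ belongs to that step, then
\be
\Psi=E'\tilde S_t\,\tilde\xi u\ ,\qquad u^T\tilde\xi u=1+O(\mu^{1/2})\ .
\label{probe}
\ee
Choose $t_0$ such that $r=r_{t_0}\to\infty$ slowly and $S_{t_0}$ is
regular. We apply Sections~\ref{classical} and \ref{conduct} to
$\tilde S_t$ and use its unitarity. For a random bond $b$ of cell 1, with
probability $1-o(1)$,
\be
\|\Psi_b^\dagger f_j\Psi_b-\delta_{j1}\|\le r^{-1/4}\ ,\qquad
\max_x\|E_x\Psi_b\|_2^2\le r^{-5/6}\ .
\label{good}
\ee
For two independent bonds, $\|\Psi_b^\dagger\Psi_{b'}\|\le r^{-1/4}$ with
probability $1-O(1/r)$. We now condition on the process up to $t_0$. With
probability $1-o(1)$, almost all bonds of cell 1 obey Eq.~(\ref{good}),
and the bound on the overlap fails for at most a fraction $r^{-1/2}$ of
the pairs.

Let $\nu$ be the uniform distribution over the $\Psi_b$ that obey
Eq.~(\ref{good}), and let $Q$ be the second-moment operator of the first
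column on $\cH$. Then $\tr Q^2\le Cr^{-1/2}$. Let $\gamma$ be the
distribution of two independent centered Gaussian vectors with covariance
$Q$. Let $Y$ be the difference of the moment tensors of $\nu$ and
$\gamma$ for some choice of $q$ columns. We claim that
\be
\Phi(Y)\le Cr^{-1/6}\ .
\label{Phi0}
\ee
Under $\nu$ we have $\|\sD\|=O(r^{-1/12})$. The traces $\theta\sT$ equal
fixed constants up to $O(r^{-1/4})$, and overlaps of independent samples
are $O(r^{-1/4})$ in root mean square. Gaussian moment bounds give the
same estimates under $\gamma$, with the same constants, in every $L^p$. A
pattern with a $\sD$ pair is therefore small for each measure separately.
So is a pattern with an unpaired index, whose squared norm is an average
over two samples that contains their overlap. For a pattern made of $\sT$
pairs only, the two measures agree up to $O(r^{-1/4})$. This proves
Eq.~(\ref{Phi0}).

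We continue the process to a time $t_1$ at which $r_{t_1}=r_1$ is a fixed
number. By Eq.~(\ref{tensor}), $\|Y\|=O_P(r^{-1/12})$ when about
$r^\delta$ bonds are open. For the remaining closings,
$\E A^\dagger A\le1$ gives $\|A\|^2=O_P(r^\delta)$. With $\delta<1/(6q)$
we find that $Y\to0$ in probability at time $t_1$. There the dimension
and the covariance are $O_P(1)$. The method of moments shows that, given
the process and all phases, the $2n$ columns of $\Psi=(\Psi_b)_{b\in Z}$
are asymptotically independent centered Gaussian vectors with a common
covariance. Their distribution is thus asymptotically invariant under
$\Psi\to\Psi O$ for $O\in O(2n)$.

Let $\xi_1$ and $A_1$ describe the closing of the bonds still open at
$t_1$. We compute the blocks of $(z^{-1}\sigma-\Gamma_{11})^{-1}$ in two
ways, closing either these bonds or $Z$ last. That gives
\be
X+y(1-d)^{-1}y^T=\sS[\Gamma]\ ,\quad y(1-d)^{-1}=A_1\Psi\ ,\quad
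(1-d)^{-1}=u^T\tilde\xi u+\Psi^T\xi_1\Psi\ .
\label{three}
\ee
The right-hand sides are $O_P(1)$, since by Jensen's formula
$\E\ln|\det\xi_1^{-1}|=0$. They determine $\hat S$ continuously. By
Eqs.~(\ref{probe}) and (\ref{mu}), $u^T\tilde\xi u\to1$ in probability
when $B\to\infty$ and then $r_1\to\infty$. Since $\hat S$ does not depend
on $r_1$, its limiting distributions are invariant under $O(2n)$.

The matrix $\tilde S$ does not depend on the angles $\alpha_b$ with
$b\in Z$. So there is also invariance under $W=e^{i\alpha E_b}$. The
traceless real symmetric matrices form an irreducible representation of
$O(2n)$. These matrices $W$ and $O(2n)$ therefore generate $U(2n)$, which
proves the claim.

We apply a Haar-distributed $W$ in the first of Eqs.~(\ref{three}). This
replaces the unit matrix in $(1-d)^{-1}$ by an independent COE matrix.
For $2n\ge\Lambda$ it follows that
\be
\text{the distributions of }\sS[\Gamma]\text{ and }\E P_X
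\text{ have the same limit points.}
\label{PX}
\ee

\section{Dependence on the Wave Number}
\label{wave}

We next reduce the function $S(\bk)$ to a single matrix with more leads.
Draw $n$ bonds from each domain, independently and with probabilities
$\omega_b$. Let $\hat\omega$ be the empirical weights. Define
$S_n(\bk)$ like $S(\bk)$ but with $\hat\omega$. We show that for real
$\bk$
\be
\limsup_{B\to\infty}\E\|S(\bk)-S_n(\bk)\|_1\le C|\bk|\,n^{-1/3}\ .
\label{sample}
\ee

A phase shift $\vartheta$ on bond $b$ is equivalent to
$\Gamma\to e^{i\vartheta E_b/2}\Gamma e^{i\vartheta E_b/2}$. By
Eqs.~(\ref{diff}) and (\ref{real}), the derivative of $\sS$ with respect
to $\vartheta$ is the symmetric part of
$iA_\infty E_bA_\infty^\dagger\sS$. We interpolate linearly between
$\omega$ and $\hat\omega$. For a fixed sample, the shifts do not alter
the distribution of the phases. By Eq.~(\ref{stab}), the mean in
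Eq.~(\ref{sample}) is therefore at most
\be
\pi\sum_I|\kappa_I|\ \E\Big\|\sum_{b\in I}(\omega_b-\hat\omega_b)\,
A_tE_bA_t^\dagger\Big\|_1
\ee
for any $t$. Call $b$ exceptional if $\|(\tilde S_t)_{bb}\|>1/2$, where
$\tilde S_t$ is computed with $b$ kept open. That event is independent of
$z_b$ and has probability $O(1/r_t)$ by Eq.~(\ref{mu}). The exceptional
bonds thus contribute $O(1/r_t)$. For the others,
$\|A_tE_b\|_2^2\le8$. Their sampling error is $O(n^{-1/2})$ in
Hilbert--Schmidt norm and $O((r_t/n)^{1/2})$ in trace norm. The choice
$r_t=n^{1/3}$ gives Eq.~(\ref{sample}).

The same proof applies if a common shift $\bk'$ with weights $\omega$ is
added to both matrices. Values at complex arguments are Poisson integrals
of the bounded values at real arguments. Hence the difference also tends
to zero for complex $\bk$ and $\bk'$.

The sampled bonds are distinct with probability $1-o(1)$. The matrix
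$S_n(\bk)$ is obtained by turning them into leads and joining these
again, and by Eq.~(\ref{stab}) that last step is continuous. Suppose that
$\sS[\Gamma]$ has a limit depending only on the $g_{IJ}$ and the
assignment of leads, for all admissible sequences with $m$ cells and any
number of leads. Then Eq.~(\ref{sample}) shows that the same holds for
$S(\bk)$, that the limit is independent of $\omega$, and that the second
rule in (B) is valid.

\section{Elimination of a Cell}
\label{elim}

We prove the convergence of $\sS[\Gamma]$ and Eq.~(\ref{rule}) by
induction on $m$. By Section~\ref{conduct} we may assume that all
conductances are finite, so that cells and domains coincide.

At a time $t$ with fixed $r_t$, the open bonds of cell 1 form a random
set $Z$ as in Section~\ref{poisson}. Its size is $O_P(1)$ and is large
with high probability if $r_t$ is large. Statement~(\ref{PX}) therefore
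remains true for this set when $r=r_t\to\infty$ sufficiently slowly. Then
$S_t$ is regular. For $m=1$, $X$ is the lead block of $S_t$ and tends to
zero, so $\sS[\Gamma]$ tends to the COE.

For $m>1$ we separate cell 1 from the rest,
\be
S_t=\begin{pmatrix}J_1&\tau^T\\ \tau&J\end{pmatrix}\ .
\ee
Here $\tau$ now denotes the transmission block. Let $p_x$ and $w$ refer
to the cut $f_1$. Then $\|E_x\tau\|_2^2=p_x$,
$\|f_j\tau\|_2^2\to g_{1j}$, and $\|\tau\tau^\dagger\|_2\le r^{-c'}$ for
some $c'>0$. For the leads of cell 1 we have $p_a+\mu\to0$. By
Eq.~(\ref{stab}), $X$ thus differs from $0\oplus\sS[J]$ by $o(1)$ in
probability.

Takagi's factorization gives $J=e^{-H}\Gamma_0$, where $\Gamma_0$ is
symmetric and unitary, $H=-\frac12\ln(1-\tau\tau^\dagger)$, and
$e^{i\zeta H}\Gamma_0$ is symmetric for all $\zeta$. Let $H_0$ vanish on
the leads and be constant on the bonds of each cell, with
$\tr f_jH_0=\tr f_jH\to g_{1j}/2$. It is known for random matrices that
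many weak channels act as uniform absorption~\cite{BB97}. We need the
corresponding statement here, namely that $H$ may be replaced by $H_0$.
For fixed real $\zeta$ and $0\le s\le1$ define
\be
\Gamma(s)=e^{is\zeta H_0/2}\,e^{i(1-s)\zeta H}\,\Gamma_0\,
e^{is\zeta H_0/2}\ .
\ee
Unitarity gives $\tau^\dagger J=-J_1^\dagger\tau^T$. Therefore
$e^{i(1-s)\zeta H}\Gamma_0-J$ and $He^{i(1-s)\zeta H}\Gamma_0$ both have
the form $\tau G\tau^T$ with bounded $G$. Such a matrix has blocks
$O(\sqrt{p_xp_y})$, block columns $O(\sqrt{p_y})$, and Hilbert--Schmidt
norm $O(r^{-c'/2})$. Also $\|H_0\|=O(1/r)$. It follows that $\Gamma(s)$
and $\Gamma_0$ are regular, with $m-1$ cells and conductances $g_{jl}$.

The matrix
\be
Y=-i\,\frac{d\Gamma}{ds}=\zeta\Big(\tfrac12H_0\Gamma+\tfrac12\Gamma H_0
-e^{is\zeta H_0/2}He^{-is\zeta H_0/2}\,\Gamma\Big)
\ee
is symmetric, and $Y\Gamma^\dagger$ is Hermitian. So $Y$ belongs to
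$\cH\otimes\cH$ for $\Gamma=\Gamma(s)$. Its norm is
$O(r^{-c'}+r^{-1/2})$. The diagonal blocks of $Y$ and $Y\Gamma^\dagger$
are $O(p_b+1/r)$, so $\|\sD Y\|^2\le Cr^{2/3}(w+1/r)\le r^{-1/3+o(1)}$.
The traces are
\be
\tr f_jY\Gamma^\dagger
=\tfrac12\zeta\tr f_j(\Gamma H_0\Gamma^\dagger-H_0)=O(1/r)\ ,
\ee
because the conductances are bounded. Hence $\Phi(Y)\le r^{-c''}$ for
some $c''>0$ independent of $\delta$. By Eq.~(\ref{diff}),
$d\,\sS[\Gamma(s)]/ds=iA_\infty YA_\infty^T$. At the stopping time of
Section~\ref{massive} the mean dimension is $O(r^\delta)$.
Eqs.~(\ref{stab}) and (\ref{tensor}) and the Cauchy--Schwarz inequality
give
\be
\E\Big\|\frac{d}{ds}\,\sS[\Gamma(s)]\Big\|_1\le Cr^{(\delta-c'')/2}\ ,
\ee
uniformly in $s$. For $\delta<c''$ this tends to zero.

Thus $\sS[\Gamma(0)]-\sS[\Gamma(1)]\to0$ in mean for every real $\zeta$.
Both terms are bounded and holomorphic for ${\rm Im}\,\zeta>0$, so the
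Poisson integral extends the statement to $\zeta=i$. There $\Gamma(0)=J$,
while $\sS[\Gamma(1)]$ is the matrix $S(\bk)$ of $\Gamma_0$ with uniform
weights and $\kappa_j=i\tr(f_jH)/2\pi\to ig_{1j}/4\pi$. By the induction
hypothesis and Section~\ref{wave}, it converges to $\cS'$. The kernel
$P_X$ depends continuously on $X$, so statement~(\ref{PX}) yields
Eq.~(\ref{rule}). This completes the proof of (A) and (B).

\section{Comparison with Random-matrix Theory}
\label{rmt}

For $m_*=1$, the two rules give
\be
\cS(\kappa)=\lim_{n\to\infty}\Big[U_{00}+U_{01}
\big(e^{-i\pi\kappa/n}-U_{11}\big)^{-1}U_{10}\Big]
\label{stub}
\ee
in distribution, with $U$ in the COE of dimension $\Lambda+2n$. That is
the stub model of an ideally coupled cavity, with $\kappa$ in units of
the mean level spacing. It is known to be equivalent, as a random
function of energy, to the Hamiltonian GOE model of Ref.~\cite{VWZ}; see
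Ref.~\cite{BFB}. This gives one half of (C).

Let $m_*>1$, and let lead $a$ belong to domain $I$. For
${\rm Im}\,\bk>0$, the second rule approximates $\cS_{aa}(\bk)$ by a
bounded holomorphic function of the matrix $\cS(0)$ of the enlarged
system. We apply the first rule to a domain $J\ne I$. Given $X$, the
function averages to its value at $X$. Jensen's inequality and the second
rule then show that $\E|\cS_{aa}(\bk)|^2$ does not increase if we remove
$J$ and add $ig_{JJ'}/4\pi$ to every other $\kappa_{J'}$. We remove all
domains except $I$. For $\gamma>0$ that gives
\be
\E|\cS_{aa}(i\gamma\ell_1,\dots,i\gamma\ell_{m_*})|^2\ge
C_{\Lambda_I}(\ell_I\gamma+g_I/4\pi)\ge
C_\Lambda(\ell_I\gamma+g_I/4\pi)\ .
\label{ineq}
\ee
Here $g_I=\sum_Jg_{IJ}$, $\Lambda_I$ is the number of leads in $I$, and
$C_\Lambda(\gamma)$ is the mean of $|\cS_{aa}(i\gamma)|^2$ for
Eq.~(\ref{stub}). The second step is again Jensen's inequality, since
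terminating a channel of a COE matrix by a uniform phase gives a COE
matrix.

The function $C_\Lambda$ is the Laplace transform of the positive
spectral measure of the GOE two-point function. That function is not
constant, so $C_\Lambda$ decreases strictly. For
$\gamma>g_I/[4\pi(1-\ell_I)]$, the left-hand side of Eq.~(\ref{ineq})
therefore exceeds $C_\Lambda(\gamma)$. Both quantities are Poisson
integrals of the respective two-point functions at real arguments. Hence
these functions differ. The map ${\rm M}_\rho$ is invertible, so the
distributions differ for every $\rho$. This proves (C).

The condition $m_*=1$ can be expressed through the gap $\Delta_B$,
defined as the minimum of $v^T(1-F)v/v^Tv$ over all $v$ of zero sum. For
$v$ constant on cells, (ii) and (iii) give
$\|(1-F)v\|^2\le CB^{-c}\,v^T(1-F)v$, and likewise for $F^T$. By (iv),
the cross terms between such vectors and their orthogonal complement are
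negligible. On the vectors constant on cells, the quadratic form is
$\sum_{i<j}g_{ij}(v_i-v_j)^2+O(\max v_i^2)$. Hence $m_*=1$ if and only if
$B\Delta_B\to\infty$, which is Tanner's criterion~\cite{Tan} for the
symmetrized operator. In the example of Section~\ref{graphs}, the GOE
applies if and only if $V\vartheta\to\infty$.

For $m_*>1$ the limit is that of a network of random-matrix cavities, as
in Refs.~\cite{HRW,IWZ}. Take an admissible $\Gamma$ with finite
conductances, and let $W$ be Haar distributed on the bond ends of each
cell. Closing $W\Gamma W^T$ amounts to terminating each cell by an
independent COE matrix. Conditions (a), (c) and (d) follow from
concentration of the Haar measure. For (b), the rescaled blocks of a
large COE matrix are asymptotically independent Gaussians, so
$\tr[(\cM-\Pi)^\dagger(\cM-\Pi)]^2$ tends to zero in mean for such a
matrix. Statements (A) and (B) thus apply to this ensemble as well.

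The recursion also gives explicit results. For two domains with one ideal
lead each, Eqs.~(\ref{Moeb}) and (\ref{rule}) show that the transmission
probability has the distribution of
\be
|S_{12}|^2=\frac{(1-|x|^2)(1-|U_{22}|^2)}{|1+\bar x\,U_{22}|^2}\ .
\ee
Here $U$ is a $2\times2$ COE matrix. The independent variable $x$ is the
reflection amplitude of a one-channel GOE cavity with absorption
parameter $g_{12}$, whose distribution was calculated in
Ref.~\cite{SSF}.

\section{Summary and Conclusions}

We have obtained the complete statistics of the $S$ matrix for individual
graphs made of finitely many mixing cells, at all conductances between
the cells. The massive modes within a cell do not contribute. The slow
modes between cells do, and their entire effect is contained in
Eq.~(\ref{rule}): a domain acts on the rest of the graph as uniform
absorption, and the $S$ matrix is distributed by the Poisson kernel
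around the $S$ matrix of the absorbing remainder. The zero-mode result of
Refs.~\cite{PW13,PW14} holds exactly when a single domain is left.

Our assumptions exclude graphs of bounded degree and Neumann vertices,
whose amplitudes are not all small. We have not estimated the rate of
convergence. Two extensions suggest themselves. One is to let the number
of cells grow with $B$, which should lead to the statistics of thick
disordered wires. The other is to drop the last part of condition (v).
The limit would then depend on individual transmission eigenvalues of the
bottlenecks, and so on more than the classical dynamics.

\end{document}
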